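\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\newtheorem{Thm}{Theorem}
\newtheorem*{Thmx}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{Remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Cheeger constants of hyperbolic groups]
{Transcendental Cheeger constants of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a one-ended torsion-free hyperbolic group with a Cayley
graph whose edge and vertex Cheeger constants are transcendental. We
also show that no algorithm decides whether the Cheeger constant of a
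Cayley graph of a hyperbolic group is rational.
\end{abstract}
\maketitle

\addtocounter{section}{-1}
\section{Introduction and main results}

This paper concerns the arithmetic nature of the Cheeger constant of
Gromov hyperbolic groups. We have three aims. The first is to show that
this constant need not be algebraic. The second is to show that its
rationality is undecidable. The third is to give a general construction
behind both facts, which turns a linear optimization problem into a
Cayley graph.

Let $G$ be an infinite group with a finite generating set $S$. The
\emph{edge} and \emph{vertex Cheeger constants} of the Cayley graph
$\Cay(G,S)$ are
$$h(G,S)=\inf_W\frac{|\partial_EW|}{|W|}\qquad\text{and}\qquad
h_V(G,S)=\inf_W\frac{|\partial_VW|}{|W|}.$$
Here $W$ runs over the non-empty finite subsets of $G$, $\partial_EW$ is
the set of edges leaving $W$, and $\partial_VW$ is the set of their
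endpoints outside $W$. Our conventions on graphs are fixed in
Section~\ref{s:density}.

Few exact values are known. The $d$-regular tree has $h=d-2$. The main
one-ended examples were computed by H\"aggstr\"om, Jonasson and Lyons
\cite{HJL} and by Higuchi and Shirai \cite{HS}.

\begin{Thmx}[H\"aggstr\"om, Jonasson, Lyons; Higuchi, Shirai]
The regular hyperbolic tessellation with vertex degree $d$ and face
degree $d^*$ has edge Cheeger constant
$$(d-2)\sqrt{1-\frac{4}{(d-2)(d^*-2)}}.$$
\end{Thmx}

This covers the standard Cayley graphs of surface groups, and all these
values are algebraic. If one compares boundary and volume only for
balls, then algebraicity is a general feature of hyperbolic groups, see
\cite{Ca,Gro1}.

\begin{Thmx}[Cannon]
The growth series of a hyperbolic group with respect to any finite
generating set is a rational function. In particular the exponential
growth rate is algebraic.
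\end{Thmx}

These results raise the question whether $h(G,S)$ is algebraic whenever
$G$ is hyperbolic. To our knowledge it has remained open. The closest
results concern other invariants and larger classes of groups. Kassabov
and Pak \cite{KP} showed that the spectral radius, the asymptotic
entropy and the percolation thresholds take a continuum of values on
finitely generated groups. They discuss the Cheeger constant among the
parameters not covered by their theorem. Bodart and Osin \cite{BO}
obtained finitely presented groups with transcendental spectral radius.

Our main theorem answers the question in the negative.

\begin{Thm}\label{t:main}
There is a one-ended torsion-free hyperbolic group $G$ with a finite
generating set $S$ such that $h(G,S)=h_V(G,S)$ is a Liouville number. In
particular both constants are transcendental.
\end{Thm}

The second theorem says that rational and transcendental values cannot
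be told apart from a presentation.

\begin{Thm}\label{t:dioph}
Given a polynomial $P\in\Z[x_1,\ldots,x_e]$, one can compute a finite
presentation $\langle S\mid R\rangle$ of a one-ended torsion-free
hyperbolic group $G$ and a rational number $h_0$ with the following
property. If $P$ has no zero in $\N_0^e$, then $h(G,S)=h_0$. Otherwise
$h(G,S)$ is a Liouville number smaller than $h_0$. In both cases
$h_V(G,S)=h(G,S)$.
\end{Thm}

The existence of a zero in $\N_0^e$ is undecidable \cite{Ma}. This gives
the following consequence.

\begin{Cor}
For finite presentations of hyperbolic groups it is undecidable whether
$h$ is rational, whether $h$ is algebraic, and whether $h$ is at least a
given rational number. The same holds for $h_V$.
\end{Cor}

Both theorems are instances of a realization result. A \emph{system}
consists of a finite set $I$, matrices $B_i\in\Z^{d\times d}$ and row
vectors $u_i\in\Z^{1\times d}$ for $i\in I$, a vector $z\in\Z^d$ and an
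integer $M$. We require that $B_i=0$ and $u_i=0$ for one index $i$, and
that
\begin{equation}\label{e:growth}
\|B_{i_r}\cdots B_{i_1}z\|_\infty\le M2^r
\qquad\text{for all }r\ge0\text{ and }i_1,\ldots,i_r\in I.
\end{equation}
We think of $i$ as an action which, in state $y$, earns the reward
$u_iy$ and leads to the state $B_iy$. For $\Lambda>2$ the \emph{value}
of the system is
\begin{equation}\label{e:value}
v_\Lambda(z)=\sup_{i_1,i_2,\ldots\in I}\ \sum_{r\ge1}\Lambda^{-r}\,
u_{i_r}B_{i_{r-1}}\cdots B_{i_1}z .
\end{equation}

\begin{Thm}\label{t:real}
Given a system, one can compute a finite presentation
$\langle S\mid R\rangle$ of a one-ended torsion-free hyperbolic group
$G$ and positive integers $n,N$ such that $n(N-v_{3n}(z))>1$ and
$$h(G,S)=h_V(G,S)=2|S|-2-\frac{2}{n\,(N-v_{3n}(z))-1}.$$
\end{Thm}

The idea is as follows. By Euler's formula the Cheeger constant is
governed by the largest number of independent cycles per edge in a
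finite subgraph. We build a group $H$ whose Cayley graph contains one
inflated copy of itself for each action $i$. Nearly optimal subgraphs
arise by repeated inflation, and finding the best sequence of inflations
is the problem (\ref{e:value}). We then embed $H$ in a hyperbolic group
and make the additional generators too expensive to be of use.

The embedding is the ascending HNN construction known for groups with
endomorphic presentations \cite{Gri,Ba}, carried out with long words as
in the Rips construction \cite{Ri}. The group $H$ is studied by
graphical small cancellation theory, due to Gromov \cite{Gro2} and
developed by Ollivier \cite{Ol} and Gruber \cite{Gru}. Our tool for
arbitrary subgraphs of its Cayley graph is the next proposition, which
applies to general graphical presentations. The terms are explained in
Section~\ref{s:graphical}, and $b$ denotes the first Betti number.

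\begin{Prop}\label{p:split}
Let $\Theta$ be a graph with a reduced labelling by a finite set $A$,
and let $H$ be the group defined by $\Theta$. Assume that all pieces
have length less than $p$, all cycles have length greater than $12p$,
and every ball of radius $6p$ in $\Theta$ has at most $q$ edges. Then
for every finite subgraph $Z$ of $\Cay(H,A)$ there are finite subgraphs
$Y_1,\ldots,Y_r$ of components of $\Theta$ such that
$$b(Z)\le b(Y_1)+\cdots+b(Y_r).$$
They can be chosen so that, after at most $q$ edges are deleted from
each $Y_j$, the disjoint union of the remaining edge sets admits a
label-preserving injection into the edge set of $Z$.
\end{Prop}

Section~\ref{s:density} expresses the Cheeger constants through the
density of cycles and transfers this density from a subgroup to a
one-ended group. Section~\ref{s:graphical} proves
Proposition~\ref{p:split}. In Section~\ref{s:group} we construct $H$ and
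embed it in a hyperbolic group. In Section~\ref{s:exact} we compute its
density and prove Theorem~\ref{t:real}. Section~\ref{s:examples} gives
the two classes of systems which yield Theorems~\ref{t:main} and
\ref{t:dioph}.

\section{The Cheeger constant in terms of cycles}\label{s:density}

Graphs may have loops and multiple edges. A \emph{cycle} is a simple
closed path of positive length. For a graph $Z$ let $\cC(Z)$ be its
space of finitely supported $1$-cycles over $\Z/2\Z$. For finite $Z$ we
write $V(Z)$ for the vertex set, $|Z|$ for the number of edges, and
$$b(Z)=\dim\cC(Z),\qquad \chi(Z)=|V(Z)|-|Z|.$$
Euler's formula says that $\chi(Z)+b(Z)$ is the number of components of
$Z$. If the edges carry labels in $A$ and $\ell:A\to\R$, then $\ell(Z)$
is the sum of the values of $\ell$ over the edges of $Z$. We use the
same notation for words in $A$.

The graph $\Cay(G,S)$ has an edge from $g$ to $gs$ with label $s$ for
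all $g\in G$ and $s\in S$, so its degree is $2|S|$. Its \emph{density}
is
$$\gamma(G,S)=\sup_Z\frac{b(Z)}{|Z|},$$
taken over the finite subgraphs with at least one edge. If
$\gamma(G,S)<1/2$, there are no loops or multiple edges. Then
$\Cay(G,S)$ is the usual simple Cayley graph for $S\cup S^{-1}$.

The first lemma rests on the edge count that is familiar from planar
tessellations, see for instance \cite{HJL,HS,Ke}.

\begin{Lemma}\label{l:cheeger}
Let $\gamma=\gamma(G,S)\le1/3$. Assume there are finite connected
subgraphs $Z_r$ with $|Z_r|\to\infty$ and $b(Z_r)/|Z_r|\to\gamma$. Then
$$h(G,S)=h_V(G,S)=2|S|-\frac{2}{1-\gamma}.$$
\end{Lemma}

\begin{proof}
Put $\rho=1/(1-\gamma)\le3/2$. Suppose the finite set $W$ spans $e(W)$
edges. Euler's formula gives $e(W)-|W|\le\gamma e(W)$, that is,
$e(W)\le\rho|W|$. Hence
$$|\partial_EW|=2|S||W|-2e(W)\ge(2|S|-2\rho)|W|.$$
For $W=V(Z_r)$ we have $|W|=|Z_r|-b(Z_r)+1$ and $e(W)\ge|Z_r|$, so
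$e(W)/|W|\to\rho$. This proves $h=2|S|-2\rho$.

Clearly $h_V\le h$. Conversely, let $U$ be the set of vertices outside
$W$ with at least two neighbours in $W$. Let $f\ge2|U|$ be the number of
edges between $U$ and $W$. Then $e(W)+f\le\rho(|W|+|U|)$, and therefore
\begin{align*}
|\partial_VW|&=2|S||W|-2e(W)-f+|U|\\
&\ge h|W|+f+(1-2\rho)|U|\ \ge\ h|W|.\qedhere
\end{align*}
\end{proof}

Next we pass from a subgroup with weighted generators to an unweighted
Cayley graph.

\begin{Lemma}\label{l:subdiv}
Let $\Gamma=\langle A\sqcup T\mid R\rangle$ be finitely presented and
let $H$ be the subgroup generated by $A$. Let $\omega:A\to\N$ and assume
$$\eps=\sup_{Z\subseteq\Cay(H,A)}\frac{b(Z)}{\omega(Z)}>0.$$
Put $\omega(t)=D$ for $t\in T$, where $D\ge1/\eps$ is an integer.
Replace each generator $x$ in the presentation by a product
$x_1\cdots x_{\omega(x)}$ of new letters. Let $S$ be the set of new
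letters and $G$ the resulting group. Then $G$ is the free product of
$\Gamma$ with a free group of finite rank, and $\gamma(G,S)=\eps$.
Moreover $\Cay(G,S)$ contains the graph obtained from $\Cay(H,A)$ by
subdividing each edge with label $a$ into $\omega(a)$ edges.
\end{Lemma}

\begin{proof}
The presentation complex of $G$ arises from that of $\Gamma$ by
subdividing each edge $x$ into $\omega(x)$ edges and then identifying
all vertices. This gives the free product decomposition. It also shows
that $\Cay(G,S)$ consists of copies of the subdivided graph
$\Cay(\Gamma,A\sqcup T)$, glued at single vertices in the pattern of a
tree. In particular $\gamma(G,S)\ge\eps$.

Every cycle lies in one copy. Edges of a subgraph which lie on none of
its cycles may be discarded. So it remains to show
$b(Z)\le\eps\,\omega(Z)$ for finite $Z\subseteq\Cay(\Gamma,A\sqcup T)$.
Suppose $Z$ has $m$ edges with labels in $T$, and delete them. The
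remaining graph $Z'$ lies in disjoint copies of $\Cay(H,A)$. Thus
\[
b(Z)\le b(Z')+m\le\eps\,\omega(Z')+\eps Dm=\eps\,\omega(Z).\qedhere
\]
\end{proof}

The free splitting can be removed without changing the density.

\begin{Lemma}\label{l:oneend}
Let $G=\langle S\mid R\rangle$ be a finite presentation of a
torsion-free hyperbolic group with $\gamma=\gamma(G,S)>0$, and let
$D\ge2/\gamma$ be an integer. From the presentation and $D$ one can
compute a finite presentation $\langle S'\mid R'\rangle$ of a one-ended
torsion-free hyperbolic group $G'$ such that $\Cay(G,S)$ is a subgraph
of $\Cay(G',S')$ and $\gamma(G',S')=\gamma$.
\end{Lemma}

\begin{proof}
Let $G_1=G*\langle s\rangle$. This group is generated by
$U=\{s\}\cup sS$. For each $x\in U\cup UU$ take a copy $\Sigma_x$ of the
surface group
$$\langle a_1,b_1,\ldots,a_D,b_D\mid[a_1,b_1]\cdots[a_D,b_D]\rangle$$
and amalgamate it with $G_1$ along $x^D=a_1^Db_1$. Call the result $G'$.
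Let $S'$ consist of $S$, $s$ and the generators of all $\Sigma_x$.

An amalgam of two torsion-free hyperbolic groups over an infinite cyclic
group is hyperbolic if that group is maximal cyclic in one factor
\cite{BF}. The element $a_1^Db_1$ is not a proper power, as one sees in
the abelianization. Hence $G'$ is hyperbolic and torsion-free.

Let $G'$ act on a tree with trivial edge stabilizers. Each $\Sigma_x$
fixes a vertex, so $x^D$ and hence $x$ fixes a vertex. Since this holds
for all $x\in U\cup UU$, the group $G_1$ fixes a vertex
\cite[I.6.5]{Se}. As $x^D\neq1$ fixes only one vertex, all these
vertices coincide. So $G'$ has no free splitting, and it is one-ended by
Stallings' theorem \cite{St}.

Now let $Z\subseteq\Cay(G',S')$ be finite. Each edge belongs, according
to its label, to one coset of $G_1$ or of some $\Sigma_x$. These cosets
are the vertices of the Bass--Serre tree, in which we fix a root. Split
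$Z$ according to the cosets, and split each part into its connected
components $Y$. Rebuild $Z$ by adding these components in order of
increasing distance from the root.

Suppose $Y$ meets the earlier components in $m$ vertices. Adding $Y$
raises $b$ by at most $b(Y)+(m-1)_+$. The $m$ vertices lie in a single
coset of some $\langle x^D\rangle$, namely the edge of the tree which
points towards the root. Consider the exponent sum of $s$ in $G_1$, or
of $a_1$ in $\Sigma_x$. Its values at the $m$ vertices differ pairwise
by at least $D$. So $Y$ has at least $(m-1)_+D$ edges with label $s$,
respectively $a_1$.

In a coset of $G_1$ the $s$-edges lie on no cycle. Hence
$b(Y)\le\gamma(|Y|-(m-1)_+D)$. In a coset of $\Sigma_x$ the graph $Y$ is
planar and has no cycle shorter than $2D$. Hence $b(Y)\le|Y|/D$, and
also $(m-1)_+\le|Y|/D$. In both cases $b(Y)+(m-1)_+\le\gamma|Y|$.
Summation gives $b(Z)\le\gamma|Z|$.
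\end{proof}

\section{Cycles in graphical small cancellation groups}\label{s:graphical}

Let $\Theta$ be a graph whose edges are oriented and labelled by $A$. A
path is \emph{reduced} if it does not backtrack. The labelling is
\emph{reduced} if no vertex has two outgoing edges, or two incoming
edges, with the same label. The \emph{group defined by $\Theta$} is
$$H=\langle A\mid\text{labels of closed paths in }\Theta\rangle.$$
A reduced path in $\Theta$ is a \emph{piece} if some path with the same
label is not its image under any label-preserving automorphism of
$\Theta$.

In this section we assume the hypotheses of Proposition~\ref{p:split}
and put $X=\Cay(H,A)$. They imply the condition $Gr'(1/6)$ of
\cite{Gru}, which asks that each piece in a cycle has less than one
sixth of its length. Infinite components are allowed. We use two facts
which hold under this condition, see \cite[Lemmas 4.1 and 2.13]{Gru} and
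\cite[Section 2]{GS}.
\begin{itemize}
\item[(i)] Every label-preserving map from a component of $\Theta$ to
$X$ is injective.
\item[(ii)] Every word which is trivial in $H$ has a van Kampen diagram
whose faces carry labels of cycles of $\Theta$ and whose interior arcs
carry labels of pieces.
\end{itemize}

We call the images of the maps in (i) \emph{sheets}. Such a map exists,
and is unique, once the image of one vertex is prescribed. Suppose two
sheets share a reduced path of length $p$. Its two preimages differ by
an automorphism of $\Theta$, and so the sheets coincide. Hence
\begin{equation}\label{e:sheets}
\text{distinct sheets share no reduced path of length }p.
\end{equation}

We need Greendlinger's lemma in the following form.

\begin{Lemma}\label{l:green}
Every closed reduced path of positive length in $X$ has a subpath $Q$
which lies on a cycle $C$ of a sheet and satisfies $|Q|>|C|-3p$.
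\end{Lemma}

\begin{proof}
Pass to a simple closed subpath and take a diagram as in (ii) for its
label. This diagram is a disc. If it has one face, we are done.
Otherwise note that each interior face has at least seven arcs. By the
usual count with Euler's formula \cite[Chapter V]{LS} there are two
faces whose boundary consists of one exterior arc and at most three
interior arcs. At least one of these two exterior arcs does not contain
the base point in its interior. It gives $Q$.
\end{proof}

\begin{Lemma}\label{l:chain}
Let $P_1\cdots P_r$ be a path in $X$, where $r\ge1$. Assume that each
$P_j$ is a geodesic of length at least $3p$ in a sheet $R_j$, and that
$R_j\ne R_{j+1}$ for $j<r$. Then the path is not closed.
\end{Lemma}

\begin{proof}
By (\ref{e:sheets}), removing the backtracks shortens each $P_j$ by less
than $p$ at either end. We obtain a reduced path $Q_1\cdots Q_r$ with
$Q_j\subseteq P_j$ and $|Q_j|>p$. Suppose it is closed. Take $Q$ and $C$
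from Lemma~\ref{l:green}, and let $R$ be the sheet of $C$.

If $Q$ overlaps $Q_j$ in at least $p$ edges, then $R_j=R$. The indices
$j$ with this property form an interval, and no two consecutive indices
have it. So there is at most one. After fewer than $p$ edges are removed
from each end of $Q$, what remains is therefore a geodesic of $R$,
possibly trivial. Hence $|C|-3p<|Q|<|C|/2+2p$. This contradicts
$|C|>12p$.
\end{proof}

\begin{Lemma}\label{l:free}
Every finite non-empty set of sheets has a member which shares at most
$q$ edges with the union of the others.
\end{Lemma}

\begin{proof}
Suppose not. Call a vertex of a member a \emph{contact} if it lies in
another member. By the assumption on balls, we can select in each member
two contacts whose distance in that member is at least $6p$.

From any vertex of a member, one of its two selected contacts has
distance at least $3p$. Walk there along a geodesic, change to another
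member containing this contact, and repeat. Only finitely many contacts
were selected, so one of them is reached twice. This contradicts
Lemma~\ref{l:chain}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:split}]
By the definition of $H$, the space $\cC(X)$ is the sum of the spaces
$\cC(R)$ over all sheets $R$. Choose distinct sheets $R_1,\ldots,R_r$
such that $\cC(Z)\subseteq U_r$, where
$$U_j=\cC(R_1)+\cdots+\cC(R_j).$$
Let $E_j$ be the set of edges of $R_j$ which lie in
$R_1\cup\cdots\cup R_{j-1}$. By repeated use of Lemma~\ref{l:free} we
can order the sheets so that $|E_j|\le q$ for all $j$. Let
$Y_j\subseteq R_j$ consist of $E_j$ and the edges of $Z$ in $R_j$. The
edge sets $Y_j\setminus E_j$ are pairwise disjoint and contained in $Z$.

Let $\zeta\in\cC(Z)\cap U_j$. Write $\zeta=\zeta_j+\zeta'$ with
$\zeta_j\in\cC(R_j)$ and $\zeta'\in U_{j-1}$. On the edges of $R_j$
outside $E_j$ we have $\zeta_j=\zeta$, so $\zeta_j\in\cC(Y_j)$. Thus
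$\cC(Z)\cap U_j\subseteq\cC(Y_j)+U_{j-1}$, which gives
$$\dim(\cC(Z)\cap U_j)-\dim(\cC(Z)\cap U_{j-1})\le b(Y_j).$$
Now sum over $j$ and use (i) to regard $Y_j$ as a subgraph of $\Theta$.
\end{proof}

\section{A self-similar subgroup of a hyperbolic group}\label{s:group}

Fix a system and let
$$A=\{\alpha,\beta\}\cup\{a_1^+,a_1^-,\ldots,a_d^+,a_d^-\}.$$
These are $2d+2$ independent letters. A word is \emph{positive} if it
contains no inverse letters. For $y\in\R^d$ define $\hat y:A\to\R$ by
$$\hat y(\alpha)=\hat y(\beta)=0,\qquad\hat y(a_j^\pm)=\pm y_j.$$
Every linear form on $\R^d$ with integer coefficients can be written as
$y\mapsto\hat y(w)$ for a positive word $w$. We use this to encode the
system in a family of words.

\begin{Lemma}\label{l:words}
Let $L$ be large and $k=\lceil3\log_2L\rceil$. There are positive words
$x_{i,j}$, $x'_{i,j}$ and $w_{i,j,a}$, for $i\in I$, $j\in\Z/3\Z$ and
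$a\in A$, with the following properties.
\begin{itemize}
\item[(W1)] The words $x_{i,j}$, $x'_{i,j}$, $w_{i,j,a}$ begin and end
with $\alpha$, $\beta$, $a$, respectively. The words $x_{i,j}$ and
$x'_{i,j}$ contain only $\alpha$ and $\beta$.
\item[(W2)] Each $w_{i,j,a}$ has length $L$. For each $i$, two of the
six words $x_{i,j},x'_{i,j}$ have length $L$ and four have length $L-1$.
\item[(W3)] $\sum_j\hat y(w_{i,j,a})=\widehat{B_iy}(a)-u_iy$ for all
$i\in I$, $a\in A$ and $y\in\R^d$.
\item[(W4)] No word of length $k$ occurs at two different places in the
family.
\end{itemize}
\end{Lemma}

\begin{proof}
Prescribe the lengths and the first and last letters. In $w_{i,0,a}$
prescribe in addition an interior subword which represents the linear
form $\widehat{B_iy}(a)-u_iy-6\hat y(a)$. At most $c_0$ letters of each
word are now prescribed, where $c_0$ does not depend on $L$. Fill all
other positions independently and uniformly with $\alpha$ or $\beta$.
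Then (W1), (W2) and (W3) hold.

Reveal the letters word by word, from left to right. For two different
places to carry the same word of length $k$, at least $k-c_0$ random
letters must each agree with a letter revealed earlier. This has
probability at most $2^{c_0-k}\le2^{c_0}L^{-3}$. There are $O(L^2)$
pairs of places, so (W4) holds with positive probability for large $L$.
\end{proof}

Put $p=3k$ and $q=6p(|A|+2)$. We fix $L\ge100$ with $q\le L/4$, together
with such words. They can be found by exhaustive search.

For a graph $Z$ labelled by $A$ and $i\in I$ we define the
\emph{inflation} $\Phi_i(Z)$ as follows.
\begin{itemize}
\item Each vertex $g$ is replaced by a \emph{hexagon}. Its corners are
the six \emph{ports} $(g,j^-)$ and $(g,j^+)$, $j\in\Z/3\Z$. Its
\emph{sides} are paths with label $x_{i,j}$ from $(g,j^-)$ to $(g,j^+)$,
and paths with label $x'_{i,j}$ from $(g,j^-)$ to $(g,(j+1)^+)$.
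\item Each edge from $g$ to $g'$ with label $a$ is replaced by three
\emph{strands}. These are paths with label $w_{i,j,a}$ from $(g,j^+)$ to
$(g',j^-)$.
\end{itemize}
Sides and strands are called \emph{arcs}. If $Z$ is connected, so is
$\Phi_i(Z)$. If the labelling of $Z$ is reduced, then by (W1) so is that
of $\Phi_i(Z)$, and each port has degree at most $|A|+2$.

\begin{Lemma}\label{l:H}
There is a group $H$ generated by $A$ which is the group defined by the
graph
$$\Theta=\bigsqcup_{i\in I}\Theta_i,\qquad\Theta_i=\Phi_i(\Cay(H,A)).$$
This graph satisfies the hypotheses of Proposition~\ref{p:split}.
\end{Lemma}

\begin{proof}
Let $F$ be the free group on $A$. For a normal subgroup $K$ of $F$ let
$K^*$ be the normal closure of the labels of closed paths in the graphs
$$\Phi_i(\Cay(F/K,A))=K\backslash\Phi_i(\Cay(F,A)),\qquad i\in I.$$
The map $K\mapsto K^*$ is monotone. So $K_0=\{1\}$ and $K_{r+1}=K_r^*$
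define an increasing sequence. Let $K$ be its union. A closed path in
$\Phi_i(\Cay(F/K,A))$ lifts to a path in $\Phi_i(\Cay(F,A))$ whose ends
differ by an element of some $K_r$. Its label thus lies in $K_{r+1}$.
Hence $K^*=K$, and we take $H=F/K$.

The group $H$ acts freely on $\Theta$ by label-preserving automorphisms.
In the quotient $H\backslash\Theta$ each word of Lemma~\ref{l:words}
labels exactly one arc. Consider two reduced paths of length $p=3k$ in
the quotient with the same label. Each has at most one port in its
interior. So there are $k$ consecutive steps during which each path
stays in a single arc. The words are positive, so both paths run forward
or both run backward. By (W4) they agree during these steps. As the
labelling is reduced, they agree everywhere.

Consequently two reduced paths in $\Theta$ of length at least $p$ with
the same label differ by an element of $H$. So pieces have length less
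than $p$. Every cycle contains an arc, and arcs have length at least
$L-1>12p$. A ball of radius $6p$ contains at most one port, and hence at
most $6p(|A|+2)=q$ edges.
\end{proof}

We turn to the embedding. Let $T$ consist of letters $t_{i,\mu}$, where
$i\in I$ and $\mu$ is one of the six symbols $j^\pm$. Let $\Gamma$ be
generated by $A\sqcup T$, with one relation for each word $w$ of
Lemma~\ref{l:words}:
\begin{equation}\label{e:rel}
\begin{aligned}
t_{i,\mu}\,w&=t_{i,\nu}&&\text{if $w$ labels the side of $\Theta_i$ from
$(1,\mu)$ to $(1,\nu)$},\\
t_{i,\mu}\,w&=a\,t_{i,\nu}&&\text{if $w=w_{i,j,a}$, $\mu=j^+$,
$\nu=j^-$}.
\end{aligned}
\end{equation}

\begin{Prop}\label{p:embed}
The presentation of $\Gamma$ satisfies the classical condition
$C'(1/6)$, and $\Gamma$ is torsion-free and hyperbolic. The identity on
$A$ extends to an injective homomorphism $H\to\Gamma$.
\end{Prop}

\begin{proof}
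The relators are $t_{i,\mu}wt_{i,\nu}^{-1}$ and
$t_{i,\mu}wt_{i,\nu}^{-1}a^{-1}$ with $\mu\neq\nu$. They are cyclically
reduced, longer than $L$, and not proper powers. A subword of length
$2k+2$ of a cyclic relator or its inverse contains $k$ consecutive
letters of $w^{\pm1}$. By (W4) and positivity these letters determine
the relator, the sign and the position. So pieces have length at most
$2k+1<L/6$. Hence $\Gamma$ is hyperbolic and torsion-free, see
\cite{Gro1} and \cite[Chapter V]{LS}.

We show by induction that the groups $K_r$ from the proof of
Lemma~\ref{l:H} are trivial in $\Gamma$. If $K_r$ is trivial, we can
assign to the port $(g,\mu)$ of $\Phi_i(\Cay(F/K_r,A))$ the element
$g\,t_{i,\mu}\in\Gamma$. By (\ref{e:rel}), traversing an arc multiplies
this element on the right by the label of the arc. So closed paths have
trivial labels, and $K_{r+1}$ is trivial in $\Gamma$. We obtain a
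homomorphism $H\to\Gamma$.

Choose label-preserving maps $f_i:\Theta_i\to\Cay(H,A)$. Any two such
maps differ by a left translation. So for $g\in H$ there is a unique
$\theta_i(g)\in H$ with
$$f_i(gx)=\theta_i(g)f_i(x)\qquad\text{for all vertices $x$ of }\Theta_i.$$
The map $\theta_i:H\to H$ is a homomorphism. It is injective because
$f_i$ is injective and $H$ acts freely. Therefore $H$ embeds in the
multiple HNN extension
$$\widetilde\Gamma=\langle H,\ t_i\ (i\in I)\mid
t_i^{-1}gt_i=\theta_i(g)\ \ (g\in H,\ i\in I)\rangle.$$
Send $a\mapsto a$ and $t_{i,\mu}\mapsto t_if_i(1,\mu)$. This respects
(\ref{e:rel}). Indeed, for a side we have $f_i(1,\mu)w=f_i(1,\nu)$, and
for a strand
$$t_if_i(1,\mu)w=t_if_i(a,\nu)=t_i\theta_i(a)f_i(1,\nu)
=a\,t_if_i(1,\nu).$$
So the inclusion $H\to\widetilde\Gamma$ factors through $H\to\Gamma$,
which is therefore injective.
\end{proof}

\section{The density of the subgroup}\label{s:exact}

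Put $X=\Cay(H,A)$ and
$$n=3L-2,\qquad\Lambda=3n,\qquad v=v_\Lambda.$$
By (W2) a hexagon has $2n$ edges, and the three strands of an edge have
$n+2$ edges together. For an integer $N>v(z)$, to be fixed in a moment,
let
$$\eps=\frac1{n(N-v(z))},\qquad
\cY=\{\eta\,2^{-r}B_{i_r}\cdots B_{i_1}z\mid
0\le\eta\le\eps,\ r\ge0,\ i_1,\ldots,i_r\in I\}.$$
By (\ref{e:growth}), formula (\ref{e:value}) defines $v(y)$ for all
non-negative multiples $y$ of vectors in $\cY$. The function $v$ is
positively homogeneous, and it is non-negative because of the zero
action. Splitting off the first action gives
\begin{equation}\label{e:bellman}
\Lambda v(y)=\max_{i\in I}\big(u_iy+v(B_iy)\big).
\end{equation}

To $y\in\cY$ we attach the length function
$$\ell_y(a)=\frac1n+v(y)+\hat y(a),\qquad a\in A.$$
On $\cY$ we have $\|y\|_\infty\le M\eps$ and
$v(y)\le M\eps\max_i\|u_i\|_1$. Also $v(z)\le M\max_i\|u_i\|_1$. The
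numbers $(L-1)/n$ and $L/n$ lie strictly between $0.33$ and $0.34$. So
we can compute $N>\|z\|_\infty$ so large that, for all $y\in\cY$,
\begin{equation}\label{e:bounds}
0<\ell_y\le\frac1L\le0.01\quad\text{on }A,\qquad
0.33\le\ell_y\le0.34\quad\text{on every arc}.
\end{equation}
We fix this $N$. The function $\omega=N+\hat z$ takes positive integer
values on $A$. By the choice of $\eps$,
\begin{equation}\label{e:omega}
\ell_{\eps z}=\eps\,\omega .
\end{equation}

Our goal is the sharp inequality $b\le\ell_y$ on $X$. The next lemma
describes how the functions $\ell_y$ behave under inflation.

\begin{Lemma}\label{l:rec}
Let $y\in\cY$ and $\sigma=2+2nv(y)$. Every hexagon has $\ell_y$-length
$\sigma$, and $2\le\sigma\le2.04$. For each $i\in I$ the vector
$y'=B_iy/\sigma$ lies in $\cY$, and
$$\sum_j\big(1-\ell_y(w_{i,j,a})\big)\le\sigma\big(1-\ell_{y'}(a)\big)
\qquad\text{for all }a\in A.$$
There is an $i$ for which equality holds for all $a$.
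\end{Lemma}

\begin{proof}
A hexagon consists of $2n$ letters $\alpha,\beta$, so its length is
$\sigma$. The bounds on $\sigma$ follow from $v\ge0$ and
(\ref{e:bounds}). Since $\sigma\geq2$, we have $y'\in\cY$. By (W3) and
(\ref{e:bellman}),
\begin{align*}
\sigma-\sum_j\big(1-\ell_y(w_{i,j,a})\big)
&=\sigma-3+(n+2)\Big(\frac1n+v(y)\Big)+\widehat{B_iy}(a)-u_iy\\
&=\frac\sigma n+\Lambda v(y)-u_iy+\widehat{B_iy}(a)\\
&\ge\frac\sigma n+v(B_iy)+\widehat{B_iy}(a)\ =\ \sigma\,\ell_{y'}(a).
\end{align*}
Equality holds if $i$ attains the maximum in (\ref{e:bellman}).
\end{proof}

Inside one sheet the desired inequality holds with a margin. This margin
will pay for the overlaps between sheets.

\begin{Lemma}\label{l:sheet}
Let $y$, $i$ and $y'$ be as in Lemma~\ref{l:rec}, with $i$ arbitrary.
Let $Y\subseteq\Theta_i$ be a finite subgraph containing a cycle. Assume
$b(Z)\le\ell_{y'}(Z)$ for all finite $Z\subseteq X$ with $|Z|\le|Y|/L$.
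Then
$$b(Y)\le\ell_y(Y)-\tfrac14.$$
\end{Lemma}

\begin{proof}
Delete all edges and vertices of $Y$ which lie on no cycle, and treat
the remaining components separately. We may thus assume that $Y$ is a
connected union of arcs. Let $Z\subseteq X$ consist of the vertices
whose hexagon meets $Y$ and the edges which have a strand in $Y$. Then
$|Z|\le|Y|/L$.

For a vertex $g$ of $Z$ let $Y_g$ be the intersection of $Y$ with the
hexagon of $g$, including isolated ports. Define the cost of $g$ and the
gain of an edge $e$ of $Z$ by
$$c(g)=\chi(Y_g)+\ell_y(Y_g),\qquad
\varphi(e)=\sum_{\text{strands $w$ of $e$ in }Y}\big(1-\ell_y(w)\big).$$
Each strand lowers the Euler characteristic by one. So Euler's formula
gives
\begin{equation}\label{e:euler}
1-b(Y)+\ell_y(Y)=\sum_gc(g)-\sum_e\varphi(e).
\end{equation}

If $Y_g$ is the whole hexagon, then $c(g)=\sigma$. Otherwise $Y_g$ is a
forest, and $c(g)$ is its number of components plus its length. Joining
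two ports of equal sign takes two sides, and joining all three takes
four sides. By (\ref{e:bounds}) we obtain the following bounds.
\begin{itemize}
\item If $Y_g$ is a single port, then $c(g)=1$. Otherwise $c(g)\ge1.33$.
\item If $Y_g$ contains two ports of equal sign, then $c(g)\ge1.66$.
\item If $Y_g$ contains three ports of equal sign, then
$c(g)\ge\min\{\sigma,2.32\}=\sigma$.
\end{itemize}
Let $e$ have endpoints $g,g'$. We claim that
\begin{equation}\label{e:slack}
\delta(e):=\big(1-\ell_{y'}(e)\big)\min\{c(g),c(g')\}-\varphi(e)\ge0.
\end{equation}
If $e$ has $m$ strands in $Y$, then both $Y_g$ and $Y_{g'}$ contain $m$
ports of equal sign. For $m=1$ we get $\delta(e)\ge0.99-0.67=0.32$. For
$m=2$ we get $\delta(e)\ge0.99\cdot1.66-1.34>0$. For $m=3$ the claim
follows from Lemma~\ref{l:rec}.

Let $c_{\max}=\max_gc(g)$. For $0<t<c_{\max}$ let $Z_t$ be the subgraph
of $Z$ induced by the vertices with $c(g)>t$. It is not empty, so the
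assumption and Euler's formula give
$$|V(Z_t)|-\sum_{e\in Z_t}\big(1-\ell_{y'}(e)\big)
=\chi(Z_t)+\ell_{y'}(Z_t)\ge\chi(Z_t)+b(Z_t)\ge1.$$
Integrate over $t$ and insert (\ref{e:euler}) and (\ref{e:slack}). The
result is
$$\ell_y(Y)-b(Y)\ge c_{\max}-1+\sum_e\delta(e).$$
If $c_{\max}\ge1.33$, we are done. Otherwise every $Y_g$ is a single
port. Then $Z$ has an edge, this edge has $m=1$, and its term
$\delta(e)$ is at least $0.32$.
\end{proof}

\begin{Prop}\label{p:upper}
For all $y\in\cY$ and all finite $Z\subseteq X$ we have
$b(Z)\le\ell_y(Z)$.
\end{Prop}

\begin{proof}
We use induction on $|Z|$, for all $y$ at once. The case $|Z|=0$ is
trivial. Let $|Z|\ge1$ and take $Y_1,\ldots,Y_r$ from
Proposition~\ref{p:split}. Let $Y_j^\circ$ be what remains of $Y_j$
after the deletion described there. Since $q\le L/4$, we have
$$\frac{|Y_j|}{L}\le\frac{|Z|}L+\frac14<|Z|\qquad\text{and}\qquad
\ell_y(Y_j)\le\ell_y(Y_j^\circ)+\frac14.$$
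If $Y_j$ contains a cycle, the induction hypothesis allows us to apply
Lemma~\ref{l:sheet}. It gives $b(Y_j)\le\ell_y(Y_j^\circ)$. If $Y_j$
contains no cycle, this inequality is trivial. Hence
\[
b(Z)\le\sum_jb(Y_j)\le\sum_j\ell_y(Y_j^\circ)\le\ell_y(Z).\qedhere
\]
\end{proof}

\begin{Prop}\label{p:lower}
For all $y\in\cY$ and $r\ge0$ there is a finite connected
$Z\subseteq X$ with at least $n^r$ vertices and
$\chi(Z)+\ell_y(Z)\le3^r$.
\end{Prop}

\begin{proof}
For $r=0$ take a single vertex. For the step from $r$ to $r+1$ choose
$i$ with equality in Lemma~\ref{l:rec}. Let $Z'$ be the subgraph for
$y'$ and $r$. By fact (i) of Section~\ref{s:graphical}, the connected
graph $Z=\Phi_i(Z')\subseteq\Theta_i$ embeds in $X$ with its labels. It
has at least $2n|V(Z')|$ vertices, and
\begin{align*}
\chi(Z)+\ell_y(Z)
&=\sigma|V(Z')|-\sigma\sum_{e\in Z'}\big(1-\ell_{y'}(e)\big)\\
&=\sigma\big(\chi(Z')+\ell_{y'}(Z')\big)\le3^{r+1}.\qedhere
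\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:real}]
Take $y=\eps z$. By (\ref{e:omega}) and Proposition~\ref{p:upper} we
have $b(Z)\le\eps\,\omega(Z)$ for all finite $Z\subseteq X$.
Proposition~\ref{p:lower} gives connected subgraphs $Z_r$ with
$$\omega(Z_r)\ge n^r-1\qquad\text{and}\qquad
b(Z_r)\ge\eps\,\omega(Z_r)-3^r.$$
Since $n>3$, it follows that
$$\sup_{Z\subseteq X}\frac{b(Z)}{\omega(Z)}
=\lim_{r\to\infty}\frac{b(Z_r)}{\omega(Z_r)}=\eps.$$

Put $D=2nN\ge2/\eps$. Apply Lemma~\ref{l:subdiv} to the inclusion
$H\le\Gamma$ of Proposition~\ref{p:embed}. The result is a free product
of $\Gamma$ and a free group, so it is torsion-free and hyperbolic. Then
apply Lemma~\ref{l:oneend}. We obtain a one-ended torsion-free
hyperbolic group $G=\langle S\mid R\rangle$ with $\gamma(G,S)=\eps$.

The subdivided graphs $Z_r$ lie in $\Cay(G,S)$. Moreover $\eps\le1/L$ by
(\ref{e:bounds}) and (\ref{e:omega}). So Lemma~\ref{l:cheeger} applies
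and gives
$$h(G,S)=h_V(G,S)=2|S|-2-\frac2{\eps^{-1}-1},$$
which is the asserted formula. The presentation depends only on the
words of Lemma~\ref{l:words} and on $z$, $n$ and $N$. All of these are
computable from the system.
\end{proof}

\begin{Remark}
If Lemma~\ref{l:oneend} is skipped, the same formula holds for a Cayley
graph of the free product of $\Gamma$ and a free group. This group has a
finite $C'(1/6)$ presentation, on a different generating set. So
Theorems~\ref{t:main} to \ref{t:real} also hold with ``$C'(1/6)$ small
cancellation'' in place of ``one-ended''.
\end{Remark}

\section{Two classes of systems}\label{s:examples}

It remains to find systems with suitable values. We use the familiar
device of running counters by linear maps on monomials. Related
encodings into matrix products underlie the undecidability results for
probabilistic automata, see \cite{BC}. The zero action is always
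included and is not mentioned again.

The first system has states $(1,j,j^2,m^2)\in\Z^4$. Here $j$ is the
current time and $m$ is the last marked time. We start at $j=m=2$, that
is, at $z_0=(1,2,4,4)$. There are two actions.
\begin{itemize}
\item \emph{Wait} sends $(j,m)$ to $(j+1,m)$ and has reward $0$.
\item \emph{Mark} sends $(j,m)$ to $(j+1,j+1)$ and has reward
$(j+1)-m^2+1$.
\end{itemize}
The maps and the rewards are linear in the state, with integer
coefficients. After $r$ steps all entries are bounded by $(r+2)^2$, so
(\ref{e:growth}) holds.

\begin{Lemma}\label{l:liouville}
For every integer $\Lambda\ge3$ the value of this system is
$$\xi_\Lambda=\Lambda^2\sum_{\nu\ge1}\Lambda^{-2^{2^\nu}}.$$
This is a Liouville number, and $0<\xi_\Lambda<1$.
\end{Lemma}

\begin{proof}
Suppose we mark the times $m_1<m_2<\cdots$, finitely or infinitely many,
and put $m_0=2$. The total reward is
$$\Lambda^2\sum_{r\geq1}(m_r-m_{r-1}^2+1)\Lambda^{-m_r}.$$
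A term of the sum is positive only if $m_r=m_{r-1}^2+t$ with $t\ge0$. It
then equals $(t+1)\Lambda^{-t}\Lambda^{-m_{r-1}^2}$, which is at most
$\Lambda^{-m_{r-1}^2}$. By induction the $\nu$-th positive term has
$m_{r-1}\ge2^{2^{\nu-1}}$, so it is at most $\Lambda^{-2^{2^\nu}}$.
Hence the value is at most $\xi_\Lambda$. Equality is attained for
$m_r=2^{2^r}$.

The $\nu$-th partial sum of the series for $\xi_\Lambda$ is a fraction
with denominator $Q=\Lambda^{2^{2^\nu}}$. The remainder is positive and
smaller than $2\Lambda^2Q^{-2^{2^\nu}}$. So $\xi_\Lambda$ is a Liouville
number. Finally $\xi_\Lambda<2\Lambda^{-2}<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Apply Theorem~\ref{t:real} to this system. Then $h=h_V$ is the image of
$\xi_{3n}$ under an invertible M\"obius transformation with integer
coefficients. Such a map changes denominators and approximation errors
by bounded factors, so it preserves Liouville numbers.
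\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dioph}]
For $x\in\N_0^e$ let $\mu(x)$ be the vector of all monomials in $x$ of
degree at most $2\deg P$, including $1$. A state of the new system has
two blocks. The first has the size of $\mu(x)$ and the second lies in
$\Z^4$. We start at $z=(\mu(0),0)$ and allow the following actions.
\begin{itemize}
\item For $1\le l\le e$, the $l$-th \emph{increment} acts on the first
block by the linear map that raises $x_l$ by one. It sets the second
block to $0$ and has reward $0$.
\item \emph{Test} sends $(\mu(x),y)$ to $(0,z_0)$ and has reward
$-P(x)^2$. Both are linear functions of the first block alone.
\item \emph{Wait} and \emph{mark} act on the second block as before,
with the same rewards, and set the first block to $0$.
\end{itemize}
After $r$ steps all entries are bounded by $(r+2)^{2\deg P+2}$. So
(\ref{e:growth}) holds with a computable $M$.

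Waiting or marking before the test leads to the zero state with reward
$0$. So does an increment or a second test after the test. Hence, by
Lemma~\ref{l:liouville},
$$v_\Lambda(z)=\max\Big\{0,\ \sup_{x\in\N_0^e}
\Lambda^{-\|x\|_1-1}\big(\xi_\Lambda-P(x)^2\big)\Big\}.$$
As $0<\xi_\Lambda<1$, only zeros of $P$ give positive terms. If $P$ has
no zero, then $v_\Lambda(z)=0$. Otherwise
$v_\Lambda(z)=\Lambda^{-r-1}\xi_\Lambda$, where $r$ is the least value
of $\|x\|_1$ at a zero.

Now apply Theorem~\ref{t:real} and put
$$h_0=2|S|-2-\frac2{nN-1}.$$
In the first case $h=h_0$. In the second case $h<h_0$, and $h$ is a
Liouville number as in the proof of Theorem~\ref{t:main}.
\end{proof}

\begin{Remark}
Our groups are built around the subgroup $H$, and the method does not
apply to a hyperbolic group given in advance. In particular we do not
know whether the Cheeger constant of a closed surface group is algebraic
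for every finite generating set.
\end{Remark}

\end{document}
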